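\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A doubling argument for displacement convexity\\
on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a lower Ricci bound on a compact Riemannian
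manifold makes entropy functionals convex along every Wasserstein geodesic,
between arbitrary probability measures. The idea is to split an intermediate
point of the geodesic into two measures, tied together by a quadratic penalty
which commutes with the Laplacian. The penalized problem has $C^2$ potentials
by construction, so classical Jacobi field estimates apply, and the term
created by the splitting has the right sign. No regularity theory for optimal
transport and no diffusion equation is needed.
\end{abstract}

\section{Introduction}

This note contains an elementary proof, by doubling of variables, of the
displacement convexity of the functionals
\begin{equation}\label{eq:E}
  \EE(\mu):=\int_\M e(\rho)\,\dd\V+e'(\infty)\,\mu^\perp(\M),
  \qquad \mu=\rho\V+\mu^\perp,\quad \mu^\perp\perp\V .
\end{equation}
Here $\M$ is a compact connected $n$-dimensional Riemannian manifold without
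boundary, with distance $\dist$ and volume measure $\V$, and $\mu$ belongs to
the set $\PP(\M)$ of Borel probability measures. The function
$e:[0,\infty)\to\R$ is continuous, convex, and smooth on $(0,\infty)$. We put
$e'(\infty):=\lim_{\rho\to\infty}e(\rho)/\rho$ and $\infty\cdot0:=0$.

\paragraph{Displacement convexity and Ricci curvature.}
The Wasserstein distance on $\PP(\M)$ is given by
\[
  W_2^2(\mu,\nu):=\min\Big\{\int\dist^2(x,z)\,\dd\sigma(x,z):\
  \sigma\in\PP(\M\times\M)\text{ has marginals }\mu,\nu\Big\},
\]
and a curve $(\mu^s)_{s\in[0,1]}$ is a \emph{geodesic} if
$W_2(\mu^s,\mu^t)=|s-t|\,W_2(\mu^0,\mu^1)$ for all $s,t$. One calls $\EE$
\emph{strongly displacement $\lambda$-convex} if every geodesic satisfies
\begin{equation}\label{eq:convex}
  \EE(\mu^s)\le(1-s)\EE(\mu^0)+s\EE(\mu^1)
  -\frac\lambda2\,s(1-s)W_2^2(\mu^0,\mu^1)\qquad\forall\,s\in[0,1],
\end{equation}
and \emph{strongly displacement convex} if this holds with $\lambda=0$.

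The notion is due to \textsc{McCann} \cite{McC97}. Its link with Ricci
curvature was predicted by \textsc{Otto--Villani} \cite{OV} and established by
\textsc{Cordero-Erausquin--McCann--Schmuckenschl\"ager} \cite{CMS1,CMS2} and
\textsc{von Renesse--Sturm} \cite{vRS}. Singular measures and arbitrary
geodesics were treated in \cite{LV,FV}. This Lagrangian proof, presented in
full in \cite{Vil}, differentiates the optimal map of \cite{McC01}. It
therefore needs the almost everywhere second differentiability of semiconcave
functions, an analysis of the cut locus, and a Jacobian equation for
nonsmooth maps.

\textsc{Daneri--Savar\'e} \cite{DS}, building on \cite{OW}, found an Eulerian
proof. They show that a diffusion semigroup satisfies an evolution variational
inequality, and that such an inequality forces \eqref{eq:convex}. Their inputs
are the Benamou--Brenier formula over smooth curves, the classical solvability
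of nonlinear diffusion equations with smooth dependence on the data, and the
approximation of $\EE$ by its values on smooth positive densities. Later
proofs, several of which reach far beyond manifolds, also go through a
diffusion: they use semigroup estimates \cite{AGS,BGL,EKS,AMS} or the small
noise limit of entropic interpolations \cite{Leo}.

The statement we prove is \cite[Theorem 1.1]{DS}.

\begin{theorem}\label{thm:main}
$\mathrm{(I)}$ Assume that $n>1$, that $\Ric\ge0$, and that $e$ satisfies the
\textsc{McCann} conditions
\begin{equation}\label{eq:McCann}
  U(\rho):=\rho e'(\rho)-e(\rho)+e(0)\ge0,\qquad
  \rho U'(\rho)-\Big(1-\frac1n\Big)U(\rho)\ge0\qquad\forall\,\rho>0 .
\end{equation}
Then $\EE$ is strongly displacement convex on $\PP(\M)$.

$\mathrm{(II)}$ Assume that $\Ric\ge\lambda$ for some $\lambda\in\R$ and that
$e(\rho)=\rho\log\rho$. Then $\EE$ is strongly displacement $\lambda$-convex
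on $\PP(\M)$.
\end{theorem}

\paragraph{Aim of the paper: a proof with $C^2$ potentials only.}
Inequality \eqref{eq:convex} is trivial for $s\in\{0,1\}$, so throughout the
paper we fix
\[
  s\in(0,1),\qquad w_0:=1-s,\qquad w_1:=s .
\]
Sums over $i$ run over $\{0,1\}$. The argument has three steps.
\begin{enumerate}
\item Suppose that $\mu^i$ is reached from a measure $\nu^i$ by an optimal map
  $\exp(\nabla\phi^i)$ with a $C^2$ Kantorovich potential. Jacobi fields then
  bound the density of $\nu^i$ in terms of $\Delta\phi^i$. For the logarithmic
  entropy the outcome is
  \begin{equation}\label{eq:tangent}
    \EE(\nu^i)\le\EE(\mu^i)+\int_\M\Delta\phi^i\,\dd\nu^i
    -\frac\lambda2W_2^2(\mu^i,\nu^i).
  \end{equation}
  The density bound is the Alexandrov--Bakelman--Pucci estimate of
  \textsc{Cabr\'e} \cite{Cab}, \textsc{Wang--Zhang} \cite{WZ} and
  \textsc{Brendle} \cite{Bre}.
\item If the geodesic had a $C^2$ velocity potential $\psi$ at time $s$, we
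  could take $\nu^0=\nu^1=\mu^s$, $\phi^0=-s\psi$ and $\phi^1=(1-s)\psi$. The
  Laplacians would cancel in the weighted sum of \eqref{eq:tangent}, leaving
  \eqref{eq:convex}. In general there is no such $\psi$. We therefore let
  $\nu^0$ and $\nu^1$ differ, and penalize their difference in a very weak
  Hilbert norm which is diagonal in the eigenfunctions of $\Delta$. The
  potentials are then explicit $C^2$ series, and the exact cancellation is
  replaced by
  \[
    \sum_iw_i\int_\M\Delta\phi^i\,\dd\nu^i\le\eps,\qquad
    W_2(\nu^i,\mu^s)\le\eps .
  \]
  This already proves part (II).
\item When $\Ric\ge0$, the same two steps give a Brunn--Minkowski inequality.
  Applied to pieces of the geodesic, it shows that $\rho^{-1/n}$ is concave
  along the transport, which gives part (I). Singular measures need no
  approximation: on the singular part $\rho^{-1/n}$ is simply $0$.
\end{enumerate}

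The simplification lies in the second step, where one minimization over a
compact set replaces both the nonsmooth analysis of the Lagrangian proof and
the evolution equations of the Eulerian one. To our knowledge this step is new,
although its ingredients are not. Doubling of variables comes from the theory
of viscosity solutions \cite{CIL}. Fourier and negative Sobolev penalties,
and their good behaviour with respect to the Laplacian, are used in comparison
principles on spaces of measures \cite{SY,BEZ,DJS}. Kernel penalties on the
marginals appear in computational optimal transport \cite{MNJ}. The third step
follows a known pattern: localization in nonbranching spaces goes back to
\textsc{Sturm} \cite{St}, and \textsc{Magnabosco--Portinale--Rossi} \cite{MPR}
derive the curvature-dimension condition from a Brunn--Minkowski inequality
for the support of the interpolant.

All three steps are proved in full below. Apart from basic measure theory
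(including disintegration) and basic Riemannian geometry (the variation
formulas for the energy and the Jacobi equation), we use only the following
textbook facts.
\begin{itemize}
\item[(a)] $W_2$ is a distance which induces the weak topology on the compact
  space $\PP(\M)$. The logarithmic entropy is lower semicontinuous for this
  topology.
\item[(b)] If $T:\M\to\M$ is $C^1$, $B$ is compact and $\rho\ge0$ is Borel,
  then
  $\int_{T(B)}\rho\,\dd\V\le\int_B(\rho\circ T)\,|\det\dd T|\,\dd\V$.
\item[(c)] There are smooth functions $u_j$, $j\in\mathbb N$, with
  $\Delta u_j=-\kappa_ju_j$ and $\kappa_j\ge0$, whose linear span is dense in
  $C^0(\M)$.
\end{itemize}

\paragraph{Plan of the paper.}
Section \ref{sec:smooth} contains the estimates for $C^2$ potentials. Section
\ref{sec:doubling} contains the doubling argument, in which curvature plays no
role. Parts (I) and (II) of Theorem \ref{thm:main} are deduced, independently
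of each other, in Sections \ref{sec:I} and \ref{sec:II}.

\section{Contact sets and Jacobian estimates in a smooth setting}
\label{sec:smooth}

To a function $\phi\in C^2(\M)$ we associate a $C^1$ map, its Jacobian, and a
compact \emph{contact set}:
\begin{gather*}
  T(z):=\exp_z(\nabla\phi(z)),\qquad J(z):=|\det\dd T(z)|,\\
  \Gamma_\phi:=\big\{(x,z)\in\M\times\M:\
  z\text{ minimizes }\tfrac12\dist^2(x,\cdot)+\phi\text{ on }\M\big\}.
\end{gather*}
The next lemma is known. We include its proof, along the lines of
\cite[Section 2]{Bre}.

\begin{lemma}[The Jacobian at a contact point]\label{lem:jac}
Let $\Ric\ge\lambda$ and $(x,z)\in\Gamma_\phi$. Then $x=T(z)$,
$\dist(x,z)=|\nabla\phi(z)|$, and at the point $z$
\begin{align}
  J&\le\exp\Big(\Delta\phi-\frac\lambda2|\nabla\phi|^2\Big),\label{eq:Jlog}\\
  J^{1/n}&\le1+\frac1n\Delta\phi\qquad\text{if }\lambda=0.\label{eq:Jn}
\end{align}
\end{lemma}

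\begin{proof}
A minimizing geodesic $\gamma:[0,1]\to\M$ from $z$ to $x$ minimizes
$\phi(\gamma(0))+\frac12\int_0^1|\dot\gamma|^2\,\dd t$ among all curves ending
at $x$. The first variation gives $\dot\gamma(0)=\nabla\phi(z)$, which proves
the first two claims.

Fix a parallel orthonormal frame along $\gamma$. Let $H$ be the matrix of
$\Hess\phi(z)$, and write the Jacobi equation as $Y''+RY=0$, where $R(t)$ is
symmetric and $\tr R=\Ric(\dot\gamma,\dot\gamma)$. The differential $A(t)$ of
$\exp(t\nabla\phi)$ at $z$ solves
\[
  A''+RA=0,\qquad A(0)=I,\qquad A'(0)=H .
\]
We claim that $A(\tau)$ is invertible for $\tau\in(0,1)$. By the second
variation formula, the form
\[
  Q(Y,Z):=\langle HY(0),Z(0)\rangle
  +\int_0^1\big(\langle Y',Z'\rangle-\langle RY,Z\rangle\big)\,\dd t
\]
is positive semidefinite on continuous, piecewise smooth fields vanishing at
$t=1$. Suppose that $A(\tau)v=0$, and let $Y:=Av$ on $[0,\tau]$ and $Y:=0$ on
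$[\tau,1]$. Integration by parts gives
$Q(Y,Z)=\langle A'(\tau)v,Z(\tau)\rangle$. Thus $Q(Y,Y)=0$, hence
$Q(Y,\cdot)=0$, hence $A'(\tau)v=0$. The Jacobi field $Av$ then vanishes
identically, so $v=0$.

On $[0,1)$ the matrix $B:=A'A^{-1}$ solves $B'=-B^2-R$ with $B(0)=H$. Its
transpose solves the same problem, so $B$ is symmetric and
$\tr(B^2)\ge(\tr B)^2/n$. Since $\ell:=\log\det A$ has derivative $\tr B$,
\[
  \ell(0)=0,\qquad\ell'(0)=\Delta\phi(z),\qquad
  \ell''+\frac1n(\ell')^2\le-\lambda|\nabla\phi(z)|^2 .
\]
It follows that
$\ell(t)\le t\Delta\phi(z)-\frac\lambda2t^2|\nabla\phi(z)|^2$. If $\lambda=0$,
the function $\exp(\ell/n)$ is concave, and so lies below its tangent
$1+\frac tn\Delta\phi(z)$. We conclude by letting $t\uparrow1$.
\end{proof}

We call $(\nu,\phi)\in\PP(\M)\times C^2(\M)$ a \emph{contact pair} for
$\eta\in\PP(\M)$ if some $\sigma\in\PP(\M\times\M)$ with first marginal $\eta$
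and second marginal $\nu$ is concentrated on $\Gamma_\phi$.

\begin{proposition}[Density bound]\label{prop:density}
Let $\Ric\ge\lambda$ and let $(\nu,\phi)$ be a contact pair for $\eta$. Then
\eqref{eq:Jlog} and \eqref{eq:Jn} hold $\nu$-a.e., and
\begin{equation}\label{eq:push}
  T_\#\nu=\eta,\qquad\int_\M|\nabla\phi|^2\,\dd\nu=W_2^2(\eta,\nu).
\end{equation}
If $\eta=\rho\V$ for a Borel function $\rho:\M\to[0,\infty)$, then
\begin{equation}\label{eq:density}
  \nu=f\V\qquad\text{with}\qquad f\le(\rho\circ T)\,J .
\end{equation}
\end{proposition}

\begin{proof}
The plan $\sigma$ minimizes the integral of $\frac12\dist^2(x,z)+\phi(z)$
among all plans with first marginal $\eta$. In particular it is an optimal
coupling of $\eta$ and $\nu$. Lemma \ref{lem:jac}, applied $\sigma$-a.e., now
gives everything except \eqref{eq:density}. For that, note that by (b) every
compact set $B$ satisfies
\[
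  \nu(B)\le\eta(T(B))\le\int_B(\rho\circ T)\,J\,\dd\V .
\]
The inequality between the outer terms extends to Borel sets by the inner
regularity of $\nu$.
\end{proof}

\section{Doubling an intermediate point in the Wasserstein space}
\label{sec:doubling}

The triangle inequality and the identity
$w_0a^2+w_1b^2=w_0w_1(a+b)^2+(w_0a-w_1b)^2$ show that, in any metric space,
\begin{equation}\label{eq:inter}
  w_0\,d^2(x,z)+w_1\,d^2(y,z)\ge w_0w_1\,d^2(x,y),
\end{equation}
with equality if and only if $d(x,z)=s\,d(x,y)$ and $d(y,z)=(1-s)\,d(x,y)$.
In that case we call $z$ an \emph{intermediate point} of $(x,y)$. The only
property of a Wasserstein geodesic that we need, as in
\cite[Theorem 3.2]{DS}, is that $\mu^s$ is an intermediate point of
$(\mu^0,\mu^1)$.

\begin{theorem}[Doubling]\label{thm:doubling}
Let $\mu$ be an intermediate point of $(\mu^0,\mu^1)$ in $(\PP(\M),W_2)$. For
every $\eps>0$ there are contact pairs $(\nu^i,\phi^i)$ for $\mu^i$, $i=0,1$,
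such that
\begin{equation}\label{eq:doubling}
  W_2(\nu^i,\mu)\le\eps,\qquad
  \sum_iw_i\int_\M\Delta\phi^i\,\dd\nu^i\le\eps .
\end{equation}
\end{theorem}

\begin{proof}
\emph{The penalty.} Fix a norm on $C^2(\M)$ which defines its usual topology
and dominates $\max|u|$ and $\max|\Delta u|$. Multiply the eigenfunctions in
(c) by positive constants so that $\sum_j\|u_j\|_{C^2}^2\le\frac12$. For a
finite signed measure $\xi$ put
\[
  \xi_j:=\int_\M u_j\,\dd\xi,\qquad\|\xi\|^2:=\sum_j\xi_j^2,\qquad
  K\xi:=\sum_j\xi_ju_j .
\]
The last series converges in $C^2(\M)$, and the derivative of $\|\cdot\|^2$ at
$\xi$ in a direction $\zeta$ is $2\int K\xi\,\dd\zeta$. The function
$\|\nu-\nu'\|$ is continuous on $\PP(\M)\times\PP(\M)$, and by (c) it vanishes
only if $\nu=\nu'$. Moreover, for $\xi=\nu-\nu'$,
\begin{equation}\label{eq:sign}
  \int_\M\Delta K\xi\,\dd\xi=-\sum_j\kappa_j\xi_j^2\le0,\qquad
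  |\Delta K\xi|\le2\sum_j\|u_j\|_{C^2}^2\le1 .
\end{equation}

\emph{The measures.} Consider all pairs of plans
$\sigma^0,\sigma^1\in\PP(\M\times\M)$ with first marginals $\mu^0,\mu^1$.
Their second marginals $\nu^0,\nu^1$ are left free. These pairs form a compact
set, on which, for each $k\in\mathbb N$, we minimize the continuous functional
\begin{equation}\label{eq:F}
  F_k:=\sum_iw_i\int\dist^2\,\dd\sigma^i
  +k\,\|\nu^0-\nu^1\|^2+\eps\,\|\nu^0-\mu\|^2 .
\end{equation}
Optimal couplings of $\mu^i$ and $\mu$ are competitors, so
$\min F_k\le w_0w_1W_2^2(\mu^0,\mu^1)$. Hence, as $k\to\infty$, every limit
point of the minimizing marginals $(\nu^0,\nu^1)$ has the form $(\nu,\nu)$,
with
\[
  \sum_iw_iW_2^2(\mu^i,\nu)+\eps\|\nu-\mu\|^2\le w_0w_1W_2^2(\mu^0,\mu^1).
\]
By \eqref{eq:inter} this forces $\nu=\mu$. We can therefore fix $k$ and a
minimizer with $W_2(\nu^i,\mu)\le\eps$ for $i=0,1$.

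\emph{The potentials.} Let $\xi:=\nu^0-\nu^1$ and define
$\phi^0,\phi^1\in C^2(\M)$ by
\[
  w_0\phi^0:=k\,K\xi+\eps\,K(\nu^0-\mu),\qquad w_1\phi^1:=-k\,K\xi .
\]
By \eqref{eq:sign},
\[
  \sum_iw_i\int_\M\Delta\phi^i\,\dd\nu^i
  =k\int_\M\Delta K\xi\,\dd\xi+\eps\int_\M\Delta K(\nu^0-\mu)\,\dd\nu^0
  \le\eps .
\]
It remains to check that $\sigma^i$ is concentrated on $\Gamma_{\phi^i}$. Let
$\sigma$ be any plan with first marginal $\mu^i$. Replacing $\sigma^i$ by
$\sigma^i+t(\sigma-\sigma^i)$ in \eqref{eq:F} and differentiating at $t=0^+$,
we get
\[
  \int c\,\dd\sigma^i\le\int c\,\dd\sigma,\qquad
  c(x,z):=\tfrac12\dist^2(x,z)+\phi^i(z).
\]
Let $\sigma$ send each $x$ to the first minimizer of $c(x,\cdot)$ in an ordered
finite $\delta$-net of $\M$. Since $c$ is uniformly continuous, letting
$\delta\downarrow0$ gives
$\int c\,\dd\sigma^i\le\int\min c(x,\cdot)\,\dd\mu^i(x)$. Thus
$c(x,z)=\min c(x,\cdot)$ for $\sigma^i$-a.e.\ $(x,z)$.
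\end{proof}

\begin{remark}
No bound on $\phi^i$ uniform in $k$ is needed, because the only term that
contains $k$ has a sign. The last term of \eqref{eq:F} selects the prescribed
intermediate point when there are several. This is why the proof gives
convexity along \emph{every} geodesic.
\end{remark}

\section{A Brunn--Minkowski inequality and the displacement convexity of
entropy functionals}\label{sec:I}

In this section $\Ric\ge0$. Given $\eta=\rho\V+\eta^\perp\in\PP(\M)$, choose a
$\V$-null Borel set $N$ which carries $\eta^\perp$, and a finite Borel version
of $\rho$ which vanishes on $N$. Let $r_\eta:=\rho^{-1/n}$ where $\rho>0$ and
$r_\eta:=0$ elsewhere, and let $S_\eta:=\{\rho>0\}\cup N$. Then
\begin{equation}\label{eq:r}
  \eta(S_\eta)=1,\qquad r_\eta^n\,\eta=\V|_{S_\eta}.
\end{equation}
Part (I) of Theorem \ref{thm:main} will follow by integrating a pointwise
inequality, which for absolutely continuous measures goes back to \cite{CMS1}.

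\begin{theorem}\label{thm:pointwise}
Let $\mu$ be an intermediate point of $(\mu^0,\mu^1)$. There are Borel maps
$X^i:\M\to\M$ such that $X^i_\#\mu=\mu^i$ and
\begin{equation}\label{eq:pointwise}
  r_\mu\ge\sum_iw_i\;r_{\mu^i}\circ X^i\qquad\mu\text{-a.e.}
\end{equation}
\end{theorem}

The proof uses two lemmas. Curvature enters only in the first.

\begin{lemma}[Brunn--Minkowski inequality]\label{lem:BM}
Let $\mu$ be an intermediate point of $(\mu^0,\mu^1)$, concentrated on a Borel
set $A$. If the constants $a_0,a_1\ge0$ satisfy $a_i^n\mu^i\le\V$, then
$\V(A)^{1/n}\ge w_0a_0+w_1a_1$.
\end{lemma}

\begin{proof}
Let $O\supset A$ be open, and take $(\nu^i,\phi^i)$ from Theorem
\ref{thm:doubling}. We claim that
\begin{equation}\label{eq:holder}
  a_i\,\nu^i(O)^{1+1/n}\le
  \V(O)^{1/n}\int_\M\Big(1+\frac1n\Delta\phi^i\Big)\dd\nu^i .
\end{equation}
By \eqref{eq:Jn} the integrand is nonnegative $\nu^i$-a.e., which settles the
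case $a_i=0$. If $a_i>0$, then $\mu^i$ has a density bounded by $a_i^{-n}$. By
\eqref{eq:density} and \eqref{eq:Jn}, $\nu^i=f\V$ with
$a_if^{1/n}\le1+\frac1n\Delta\phi^i$ $\nu^i$-a.e. The claim then follows from
H\"older's inequality $\nu^i(O)^{1+1/n}\le\V(O)^{1/n}\int f^{1/n}\,\dd\nu^i$.

From \eqref{eq:holder} and \eqref{eq:doubling} we obtain
\[
  \sum_iw_ia_i\,\nu^i(O)^{1+1/n}\le\Big(1+\frac\eps n\Big)\V(O)^{1/n}.
\]
As $\eps\downarrow0$ we have $\nu^i\to\mu$ weakly, so $\nu^i(O)\to1$. Taking
the infimum over $O$ finishes the proof.
\end{proof}

The second lemma is the classical fact that the trajectories of an optimal
transport do not meet at intermediate times (see \cite[Chapters 7--8]{Vil}).
When $\mu(A)>0$ we write $\mu_A:=\mu|_A/\mu(A)$.

\begin{lemma}[Restriction]\label{lem:restriction}
Let $\mu$ be an intermediate point of $(\mu^0,\mu^1)$. There are Borel maps
$X^i:\M\to\M$ with $X^i_\#\mu=\mu^i$ such that $\mu_A$ is an intermediate point
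of $(X^0_\#\mu_A,X^1_\#\mu_A)$ for every Borel set $A$ with $\mu(A)>0$.
\end{lemma}

\begin{proof}
Disintegrate an optimal coupling of $\mu^i$ and $\mu$ as
$\sigma^i_z(\dd x)\,\mu(\dd z)$, and let
$\pi:=\sigma^0_z(\dd x)\,\sigma^1_z(\dd y)\,\mu(\dd z)$. By \eqref{eq:inter},
\[
  w_0w_1\int\dist^2(x,y)\,\dd\pi
  \le\int\big(w_0\dist^2(x,z)+w_1\dist^2(y,z)\big)\,\dd\pi
  =w_0w_1W_2^2(\mu^0,\mu^1).
\]
So the $(x,y)$-marginal of $\pi$ is optimal, and equality holds. Consequently
$\mu$-a.e.\ $z$ is an intermediate point of
$\sigma^0_z\otimes\sigma^1_z$-a.e.\ pair $(x,y)$.

For fixed $z$, each entry of such a pair determines the other. Indeed, any
minimizing geodesic from $x$ to $z$ on $[0,s]$, followed by any minimizing
geodesic from $z$ to $y$ on $[s,1]$, is a minimizing curve of constant speed.
It is thus a geodesic, and is determined by either piece. By Fubini's theorem,
$\sigma^0_z$ and $\sigma^1_z$ are therefore Dirac masses for $\mu$-a.e.\ $z$.
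We define $X^i$ by $\sigma^i_z=\delta_{X^i(z)}$.

The plan $(X^0,X^1)_\#\mu_A$ is optimal, since a cheaper plan with the same
marginals could be substituted for it in the optimal plan $(X^0,X^1)_\#\mu$.
Hence
\[
  \sum_iw_iW_2^2(X^i_\#\mu_A,\mu_A)
  \le\int\sum_iw_i\,\dist^2(X^i(z),z)\,\dd\mu_A(z)
  =w_0w_1W_2^2(X^0_\#\mu_A,X^1_\#\mu_A),
\]
which is the equality case of \eqref{eq:inter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Take the maps $X^i$ of Lemma \ref{lem:restriction}. If \eqref{eq:pointwise}
fails, there are rational numbers $a_0,a_1\ge0$ such that, with
$a:=w_0a_0+w_1a_1$, the set
\[
  A:=\big\{z\in S_\mu:\ r_\mu(z)<a,\quad
  r_{\mu^i}(X^i(z))\ge a_i\ \text{ for }i=0,1\big\}
\]
has mass $m:=\mu(A)>0$. By \eqref{eq:r},
\[
  m\,a_i^n\,X^i_\#\mu_A\le r_{\mu^i}^n\,\mu^i\le\V .
\]
Lemma \ref{lem:BM}, applied to $\mu_A$ with the constants $m^{1/n}a_i$, gives
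$\V(A)\ge ma^n$. But \eqref{eq:r} also gives
$\V(A)=\int_Ar_\mu^n\,\dd\mu<ma^n$, a contradiction.
\end{proof}

\begin{corollary}[Part (I) of Theorem \ref{thm:main}]
If $\Ric\ge0$ and $e$ satisfies \eqref{eq:McCann}, then
$\EE(\mu)\le\sum_iw_i\EE(\mu^i)$ for every intermediate point $\mu$ of
$(\mu^0,\mu^1)$.
\end{corollary}

\begin{proof}
Subtracting a constant from $e$, we may assume that $e(0)=0$. As in
\cite{McC97}, let $h(r):=r^ne(r^{-n})$ for $r>0$, and let
$h(0):=h(0^+)=e'(\infty)$. With $\rho=r^{-n}$,
\[
  h'(r)=-nr^{n-1}U(\rho)\le0,\qquad
  h''(r)=n^2r^{n-2}\Big(\rho U'(\rho)-\Big(1-\frac1n\Big)U(\rho)\Big)\ge0 .
\]
So $h:[0,\infty)\to(-\infty,+\infty]$ is nonincreasing and convex. Definition
\eqref{eq:E} reads $\EE(\eta)=\int h(r_\eta)\,\dd\eta$ for every
$\eta\in\PP(\M)$. The negative part of this integrand is integrable, because
$e$ has an affine lower bound. By \eqref{eq:pointwise},
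\[
  \EE(\mu)=\int_\M h(r_\mu)\,\dd\mu
  \le\sum_iw_i\int_\M h(r_{\mu^i}\circ X^i)\,\dd\mu
  =\sum_iw_i\EE(\mu^i).\qedhere
\]
\end{proof}

\section{Lower Ricci bounds and the $\lambda$-convexity of the logarithmic
entropy}\label{sec:II}

For $e(\rho)=\rho\log\rho$ no localization is needed.

\begin{theorem}[Part (II) of Theorem \ref{thm:main}]
If $\Ric\ge\lambda$ and $e(\rho)=\rho\log\rho$, then every intermediate point
$\mu$ of $(\mu^0,\mu^1)$ satisfies
\[
  \EE(\mu)\le\sum_iw_i\EE(\mu^i)-\frac\lambda2\,w_0w_1W_2^2(\mu^0,\mu^1).
\]
\end{theorem}

\begin{proof}
Since $\EE$ is bounded below, we may assume that both $\EE(\mu^i)$ are finite,
so that $\mu^i=\rho^i\V$. Take $(\nu^i,\phi^i)$ from Theorem
\ref{thm:doubling} and let $T^i:=\exp(\nabla\phi^i)$. By \eqref{eq:density} and
\eqref{eq:Jlog}, $\nu^i=f^i\V$ with
\[
  \log f^i\le\log(\rho^i\circ T^i)+\Delta\phi^i-\frac\lambda2|\nabla\phi^i|^2
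  \qquad\nu^i\text{-a.e.}
\]
Integrating against $\nu^i$ and using \eqref{eq:push}, we obtain
\eqref{eq:tangent}. By \eqref{eq:doubling}, the weighted sum of these two
inequalities gives
\[
  \sum_iw_i\EE(\nu^i)\le\sum_iw_i\EE(\mu^i)
  -\frac\lambda2\sum_iw_iW_2^2(\mu^i,\nu^i)+\eps .
\]
As $\eps\downarrow0$, both measures $\nu^i$ converge to $\mu$. The lower limit
of the left-hand side is at least $\EE(\mu)$ by (a), and the last sum tends to
$\sum_iw_iW_2^2(\mu^i,\mu)=w_0w_1W_2^2(\mu^0,\mu^1)$.
\end{proof}

\end{document}
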